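\documentclass{article}

\usepackage{amssymb}

\newcommand{\proof}{{\bf Proof:  }}
\newcommand{\remark}{{\bf Remark:  }}
\newcommand{\remarks}{{\bf Remarks:  }}
\newcommand{\example}{{\bf Example:  }}
\newcommand{\hb}{\hspace*{\fill}$\blacksquare$\par\medskip}
\newcommand{\Ker}{{\rm Ker}\,}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\cHom}{{\cal H}om}
\newcommand{\cV}{{\cal V}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\parindent0pt

\title{\bf The Chow ring of framed quiver moduli without Grassmann bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}



\maketitle

\begin{abstract}
M.~Reineke described the integral Chow ring of the framed moduli of a quiver without oriented cycles by a basis of Schur polynomials and by generators and relations. A short proof of his theorem is given, which uses no Grassmann bundles, no cell decompositions and no Schubert calculus. The basis and the presentation are both deduced from the fact that the class of a point is not torsion.
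\end{abstract}

\section{Introduction}

The universal bundles on a moduli space supply classes in its Chow ring, and exact sequences between them supply relations. The harder task is usually to show that no relations have been missed, and this is normally done by decomposing the space into simpler pieces.\\[1ex]
For the framed quiver moduli ${\cal M}_{d,n}$ of H.~Nakajima \cite{Na}, attached to a quiver without oriented cycles, the task was carried out by M.~Reineke. His main theorem on their cohomology \cite[Theorem 5.2]{Re} gives a basis and a presentation of the Chow ring, identifies it with singular cohomology, and computes the Poincar\'e polynomial. The proof realizes ${\cal M}_{d,n}$ as a tower of Grassmann bundles, and applies at each stage the basis theorem, the presentation and the comparison with cohomology for such a bundle \cite[14.6.5, 14.6.6, 19.1.11]{Fu}. The tower is also derived in A.~Craw's work on quiver flag varieties \cite{Cr}. However one obtains it, this route leaves the computation of the ring to those three results, which over a point already amount to the theorem for the quiver with one vertex.\\[1ex]
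Later approaches, mostly aimed at more general moduli spaces, use cell decompositions \cite{ER,FM} or a comparison with a toric quotient \cite{Fr,GK}, the latter with coefficients in a field.\\[2ex]
This note proves the whole theorem, with integer coefficients and in any characteristic, without decomposing the space at all. The observation is that any additional relation would force the class of a point to be torsion, which is impossible on a projective variety. All vertices are treated at once. Nothing about Grassmannians is assumed, so that their Chow rings come out as a special case.\\[1ex]
Section \ref{framed} recalls the moduli spaces. Section \ref{geometry} shows that the Chern classes of the universal bundles satisfy the expected relations (Lemma \ref{relations}) and generate the Chow ring (Corollary \ref{generation}). For the latter we use the diagonal argument of G.~Ellingsrud and S.~A.~Str\o mme \cite{ES}, applied to quivers by A.~King and C.~Walter \cite{KW}. It is short in the framed case, and we give it in full.\\[1ex]
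The step which replaces the tower and the theory of Grassmann bundles is Proposition \ref{key} in section \ref{schur}. It needs one Laplace expansion and the orthogonality of Schur polynomials. Reineke's theorem follows at once in section \ref{cohomology}, as Theorem \ref{main}.\\[1ex]
We quote only the existence of ${\cal M}_{d,n}$ as a projective quotient, the formal properties of Chern classes, intersection products and the cycle map \cite[3.2, 8.3, 19.2]{Fu}, and textbook facts on Schur polynomials and partitions.

\section{Framed quiver moduli}\label{framed}

Let $k$ be an algebraically closed field and $Q$ a finite quiver without oriented cycles, with vertex set $I$. Sums and products indexed by $i\rightarrow j$ run over arrows, so multiple arrows count repeatedly. Fix $d,n\in{\bf N}I$ and vector spaces $M_i$, $V_i$ of dimensions $d_i$, $n_i$. Put
$$m_i=n_i-d_i+\sum_{i\rightarrow j}d_j\quad(i\in I),\qquad D=\sum_{i\in I}d_im_i.$$
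In terms of the Euler form, $m_i=n_i-\langle i,d\rangle$. A point $(M,f)$ of
$$R_{d,n}=\bigoplus_{\alpha:i\rightarrow j}\Hom(M_i,M_j)\oplus\bigoplus_{i\in I}\Hom(M_i,V_i)$$
is a representation $M=(M_\alpha)$ of $Q$ with a framing $f=(f_i)$. The group $G_d=\prod_i{\rm GL}(M_i)$ acts by $g\cdot(M,f)=((g_jM_\alpha g_i^{-1}),(f_ig_i^{-1}))$, and $\dim R_{d,n}-\dim G_d=D$. The pair $(M,f)$ is {\it stable} if $0$ is the only subrepresentation of $M$ inside $\Ker f$. Geometric invariant theory gives the following.

\begin{theorem}[\cite{Na}, see also \cite{Ki}]\label{exist} The stable pairs form an open subset $R^s_{d,n}$, which has a geometric quotient $\pi:R^s_{d,n}\rightarrow{\cal M}_{d,n}$ by $G_d$. The variety ${\cal M}_{d,n}$ is projective.
\end{theorem}

From now on we write $X={\cal M}_{d,n}$ and assume $X\not=\emptyset$. The next fact is standard.

\begin{lemma}\label{principal} The map $\pi$ is a Zariski locally trivial principal $G_d$-bundle. Hence $X$ is smooth and irreducible of dimension $D$.
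\end{lemma}

\proof For a stable pair, let $\iota_i=(f_jM_p)_p:M_i\rightarrow\bigoplus_pV_j$, where $p:i\leadsto j$ runs over the paths starting at $i$. The kernels of the $\iota_i$ form a subrepresentation inside $\Ker f$, so they vanish. Choose left inverses $q_i$ of the $\iota_i$ at one given pair. The $q_i\iota_i$ are invertible on an invariant open neighbourhood $U$ of this pair, and their inverses define an equivariant morphism $\tau:U\rightarrow G_d$. Thus $U\simeq G_d\times\tau^{-1}(1)$ and $\pi(U)\simeq\tau^{-1}(1)$. \hb

The {\it universal bundles} on $X$ are $\cV_i=(R^s_{d,n}\times M_i)/G_d$. The maps $\iota_i$ identify them with the bundles of \cite[Definition 4.7]{Re}. They come with maps $\cV_\alpha:\cV_i\rightarrow\cV_j$ and $f_i:\cV_i\rightarrow V_i$, where $V_i$ also denotes the trivial bundle.

\section{Geometry of the universal bundles}\label{geometry}

We denote by $A^*(X)$ the Chow ring with integer coefficients, and by $c_t(E)=\sum_rc_r(E)t^r$ the Chern polynomial of a vector bundle $E$.

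\subsection{Relations}

\begin{lemma}\label{relations} For each $i\in I$ we have $m_i\geq0$, and $\prod_{i\rightarrow j}c_t(\cV_j)/c_t(\cV_i)$ is a polynomial in $t$ of degree at most $m_i$.
\end{lemma}

\proof A vector of $M_i$ killed by $f_i$ and by all arrows starting at $i$ spans a subrepresentation inside $\Ker f$. By stability, $\cV_i\rightarrow V_i\oplus\bigoplus_{i\rightarrow j}\cV_j$ is therefore injective on all fibres. Its cokernel is a bundle of rank $m_i$, whose Chern polynomial is the given series by the Whitney formula. \hb

\subsection{Generators}

Let $p_1,p_2:X\times X\rightarrow X$ be the projections and $\Gamma\subset X\times X$ the diagonal. Recall that if a section of a bundle $E$ of rank $r$ on a smooth variety has a zero scheme $Z$ of pure codimension $r$, then $[Z]=c_r(E)$ \cite[Example 3.2.16]{Fu}.

\begin{proposition}\label{diagonal} We have $[\Gamma]=\sum_l p_1^*u_l\cdot p_2^*v_l$ for finitely many integer polynomials $u_l$, $v_l$ in the Chern classes of the $\cV_i$.
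\end{proposition}

\proof Write $(\cV,f)$ and $(\cV',f')$ for the pull-backs of the universal pair along $p_1$ and $p_2$, and consider the map of bundles
$$\gamma:\bigoplus_{i\in I}\cHom(\cV_i,\cV_i')\longrightarrow\bigoplus_{\alpha:i\rightarrow j}\cHom(\cV_i,\cV_j')\oplus\bigoplus_{i\in I}\cHom(\cV_i,V_i),$$
$$\gamma(\varphi)=((\cV'_\alpha\varphi_i-\varphi_j\cV_\alpha)_\alpha,\,(f_i'\varphi_i)_i).$$
On a fibre, an element of the kernel is a homomorphism $M\rightarrow M'$ with image inside $\Ker f'$, and is zero by stability. So the cokernel $E$ of $\gamma$ is a bundle of rank $D$. Let $Z$ be the zero scheme of the section of $E$ induced by $(0,f)$.\\[1ex]
We claim that $Z=\Gamma$ as schemes. On $\Gamma$ we have $(0,f)=\gamma({\rm id})$, so $\Gamma\subset Z$. On $Z$ we have $(0,f)=\gamma(\varphi)$ for a unique $\varphi$, that is, there is a homomorphism $\varphi:\cV|_Z\rightarrow\cV'|_Z$ with $f=f'\varphi$. At each closed point its kernel is a subrepresentation inside $\Ker f$, hence zero. As the ranks agree, $\varphi$ is an isomorphism. Locally on $Z$, lift $p_1,p_2$ to morphisms $y_1,y_2$ with values in $R^s_{d,n}$. Then $\varphi$ becomes a morphism $g$ with values in $G_d$ such that $y_2=g\cdot y_1$. Thus $p_1|_Z=p_2|_Z$, which proves the claim.\\[1ex]
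It follows that $[\Gamma]=c_D(E)$. By the Whitney formula and the splitting principle, this is an integer polynomial in the Chern classes of the $\cV_i$ and $\cV_i'$. \hb

\begin{corollary}\label{generation} The Chern classes of the $\cV_i$ generate the ring $A^*(X)$. For $k={\bf C}$, the cycle map ${\rm cl}:A^*(X)\rightarrow H^*(X,{\bf Z})$ is a ring isomorphism doubling degrees.
\end{corollary}

\proof For $z\in A^*(X)$, the projection formula gives
$$z=p_{1*}([\Gamma]\cdot p_2^*z)=\sum_l\Big(\int_Xv_lz\Big)\,u_l.$$
So the $u_l$ span $A^*(X)$. For $k={\bf C}$, the cycle map respects products, pull-backs and $\int_X$, so the same formula holds for $z\in H^*(X,{\bf Z})$, with ${\rm cl}(u_l)$, ${\rm cl}(v_l)$ in place of $u_l$, $v_l$. Hence ${\rm cl}$ is surjective. If ${\rm cl}(z)=0$, then all $\int_Xv_lz$ vanish, and $z=0$. \hb

\remark The corollary is a case of \cite[Theorem 3]{KW}, and its deduction from the proposition is that of \cite[Theorem 2.1]{ES}. The framing allows one to use a section in place of the degeneracy locus in those papers; this device is modelled on Nakajima's for quiver varieties \cite{Na2}.

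\section{Schur polynomials}\label{schur}

Take variables $x_{i,1},\ldots,x_{i,d_i}$ of degree one for each $i\in I$, and let $\Lambda$ be the ring of integer polynomials in all of them which are invariant under $W=\prod_iS_{d_i}$. Put
$$C_i(t)=\prod_{a=1}^{d_i}(1-x_{i,a}t),\qquad\frac{1}{C_i(t)}=\sum_rh_{i,r}t^r,\qquad\frac{\prod_{i\rightarrow j}C_j(t)}{C_i(t)}=\sum_r\rho_{i,r}t^r.$$
The ring $\Lambda$ is freely generated by the coefficients of $t,\ldots,t^{d_i}$ in the $C_i(t)$. Let $K\subset\Lambda$ be the ideal generated by all $\rho_{i,r}$ with $r>m_i$.\\[1ex]
The letters $\lambda,\mu,\nu$ denote tuples $\lambda=(\lambda^i)_{i\in I}$ of partitions $\lambda^i_1\geq\ldots\geq\lambda^i_{d_i}\geq0$, and $|\lambda|$ is the sum of all parts. Let $\delta_\lambda=\prod_i\det(x_{i,b}^{\lambda^i_a+d_i-a})_{a,b}$. The products of Schur polynomials $s_\lambda=\delta_\lambda/\delta_0$ have degree $|\lambda|$, form a ${\bf Z}$-basis of $\Lambda$, and satisfy the Jacobi--Trudi formula
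\begin{equation}\label{jt}
s_\lambda=\prod_{i\in I}\det(h_{i,\lambda^i_a+b-a})_{1\leq a,b\leq d_i};
\end{equation}
see \cite[I, (3.2) and (3.4)]{Ma}.

\begin{definition} A tuple $\lambda$ is called admissible if $\lambda^i_a\leq m_i$ for all $i$ and $a$. Its complement $\lambda^\vee$ then has the parts $m_i-\lambda^i_{d_i+1-a}$. We write $\beta$ for the tuple with all $\beta^i_a=m_i$.
\end{definition}

Note that $\beta$ is the only admissible tuple of size $D$, and that $s_\beta=\prod_{i,a}x_{i,a}^{m_i}$. The first lemma is the classical orthogonality of the characters of ${\rm GL}_r$.

\begin{lemma}\label{dual} Let $F\in\Lambda$ and let $\mu$ be admissible. The coefficient of $s_\beta$ in $Fs_{\mu^\vee}$ equals the coefficient of $s_\mu$ in $F$.
\end{lemma}

\proof Let a bar denote inversion of all variables, and let $(F,G)$ be the constant term of $\delta_0F\cdot\overline{\delta_0G}/|W|$. Each $\delta_\lambda$ is a signed sum of $|W|$ distinct monomials, and different $\delta_\lambda$ have no monomial in common. So the $s_\lambda$ are orthonormal. Reversing the order of the rows in the determinants gives $\delta_{\mu^\vee}=\varepsilon s_\beta\overline{\delta_\mu}$ and $\delta_0=\varepsilon\overline{\delta_0}$, with the same factor $\varepsilon=\pm\prod_{i,a}x_{i,a}^{d_i-1}$. Thus $s_{\mu^\vee}=s_\beta\overline{s_\mu}$. Since $s_\beta\overline{s_\beta}=1$, we get $(Fs_{\mu^\vee},s_\beta)=(F,s_\mu)$. \hb

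Let $w_i$ be the length of a longest path in $Q$ starting at $i$, so that $w_i>w_j$ for each arrow $i\rightarrow j$. Giving $x_{i,a}$ the {\it weight} $w_i$ defines a second grading of $\Lambda$, in which $s_\lambda$ is homogeneous of weight $w(\lambda)=\sum_{i,a}w_i\lambda^i_a$. By the definition of $\rho_{i,r}$,
\begin{equation}\label{lead}
\rho_{i,r}=h_{i,r}+\mbox{terms of the same degree and smaller weight}.
\end{equation}

\begin{lemma}\label{straight} If $\lambda$ is not admissible, then $s_\lambda$ is congruent modulo $K$ to an integer combination of $s_\nu$ with $\nu$ admissible, $|\nu|=|\lambda|$ and $w(\nu)<w(\lambda)$.
\end{lemma}

\proof We have $\lambda^i_1>m_i$ for some $i$, so the first row of the $i$-th determinant in (\ref{jt}) consists of elements $h_{i,r}$ with $r>m_i$. Replace the entries of this row by the corresponding $\rho_{i,r}$ and expand along it. The resulting product lies in $K$, and by (\ref{lead}) it differs from $s_\lambda$ by an integer combination of $s_\nu$ with $|\nu|=|\lambda|$ and $w(\nu)<w(\lambda)$. Induction on the weight disposes of those $\nu$ which are not admissible. \hb

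We can now show that $K$ leaves no room for further relations.

\begin{proposition}\label{key} Let $\kappa:\Lambda\rightarrow A$ be a surjection of graded rings with $\kappa(K)=0$, and suppose that $A^D$ is not a torsion group. Then the $\kappa(s_\lambda)$ with $\lambda$ admissible form a ${\bf Z}$-basis of $A$, and $\Ker\kappa=K$.
\end{proposition}

\proof By Lemma \ref{straight}, the admissible $s_\lambda$ span $\Lambda/K$, so their images span $A$. In particular $\kappa(s_\beta)$ generates $A^D$, and so has infinite order.\\[1ex]
Suppose that $\kappa(F)=0$ for a non-zero integer combination $F=\sum_\lambda e_\lambda s_\lambda$ of admissible $s_\lambda$. We may assume that all its terms have the same degree. Choose $\mu$ of maximal weight with $e_\mu\not=0$. Every $s_\nu$ occurring in $Fs_{\mu^\vee}$ has
$$|\nu|=|\mu|+|\mu^\vee|=D\quad\mbox{and}\quad w(\nu)\leq w(\mu)+w(\mu^\vee)=w(\beta).$$
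If $\nu\not=\beta$, then $\nu$ is not admissible, and Lemma \ref{straight} expresses $s_\nu$ modulo $K$ through admissible tuples of size $D$ and weight less than $w(\beta)$. There are none, so $s_\nu\in K$. By Lemma \ref{dual}, therefore,
$$Fs_{\mu^\vee}\equiv e_\mu s_\beta\pmod K.$$
Thus $e_\mu\kappa(s_\beta)=0$, a contradiction. This proves the first statement. The map $\Lambda/K\rightarrow A$ now takes a spanning family to a basis, so it is injective. \hb

\example For the quiver $1\rightarrow2$ with $d=(1,1)$ and $n=(1,2)$, we have $\Lambda={\bf Z}[x,y]$, $K=(x^2-xy,\,y^2)$ and $s_\beta=xy$, where $x$ has weight $1$ and $y$ has weight $0$. Of the two non-admissible monomials of degree $D=2$, the lighter one $y^2$ lies in $K$, and the heavier one $x^2$ does not. This is why $\mu$ is chosen of maximal weight.

\section{Cohomology}\label{cohomology}

For a power series $P=\sum_rP_rt^r$ and a partition $\sigma=(\sigma_1\geq\ldots\geq\sigma_e\geq0)$, put $\Delta_\sigma(P)=\det(P_{\sigma_a+b-a})_{1\leq a,b\leq e}$, where $P_r=0$ for $r<0$.

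\begin{theorem}[{\cite[Theorem 5.2]{Re}}]\label{main} Let $Q$ have no oriented cycles, and let ${\cal M}_{d,n}$ be non-empty.
\begin{enumerate}
\item The products $\prod_{i\in I}\Delta_{\lambda^i}(c_t(\cV_i)^{-1})$, where $$n_i-\langle i,d\rangle\geq\lambda^i_1\geq\ldots\geq\lambda^i_{d_i}\geq0\quad\mbox{for all }i\in I,$$ form a ${\bf Z}$-basis of $A^*({\cal M}_{d,n})$.
\item The ring $A^*({\cal M}_{d,n})$ is presented by the generators $c_a(\cV_i)$, for $i\in I$ and $1\leq a\leq d_i$, and the relations saying that each series $\prod_{i\rightarrow j}c_t(\cV_j)/c_t(\cV_i)$ is a polynomial of degree at most $n_i-\langle i,d\rangle$.
\item For $k={\bf C}$, the cycle map identifies $A^*({\cal M}_{d,n})$ with $H^{2*}({\cal M}_{d,n},{\bf Z})$, and there is no cohomology in odd degrees.
\item In terms of $q$-binomial coefficients,
$$\sum_r{\rm rk}\,A^r({\cal M}_{d,n})\,q^r=\prod_{i\in I}\left[{{n_i+\sum_{i\rightarrow j}d_j}\atop{d_i}}\right].$$
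\end{enumerate}
\end{theorem}

\proof Define $\kappa:\Lambda\rightarrow A^*(X)$ by $C_i(t)\mapsto c_t(\cV_i)$. This map kills $K$ by Lemma \ref{relations} and is surjective by Corollary \ref{generation}. Since $X$ is projective of dimension $D$, the class of a point in $A^D(X)$ has degree one and is not torsion. So Proposition \ref{key} applies. By (\ref{jt}) we have $\kappa(s_\lambda)=\prod_i\Delta_{\lambda^i}(c_t(\cV_i)^{-1})$, and the first two parts follow. The third is contained in Corollary \ref{generation}. The fourth follows from the first, because $\left[{{m_i+d_i}\atop{d_i}}\right]$ counts by size the partitions with at most $d_i$ parts, each at most $m_i$ \cite[Theorem 3.1]{An}. \hb

\remarks
\begin{enumerate}
\item The absence of oriented cycles is needed for the projectivity of $X$ and for the existence of the weights $w_i$. The weights take the place of the induction over the vertices in \cite{Re}.
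\item The tools of section \ref{schur} have precedents. D.~Grinberg \cite{Gr} shows algebraically that the Schur basis survives when the relations of a Grassmannian are perturbed by lower terms, as they are in (\ref{lead}). An explicit way of reducing non-admissible Schur polynomials on ${\cal M}_{d,n}$ is the rim-hook rule of W.~Gu and E.~Kalashnikov \cite{GK}, of which Lemma \ref{straight} is a crude form. Behind Proposition \ref{key} lies the familiar principle that every non-zero graded ideal of a Poincar\'e duality algebra meets the top degree. The contribution of this note is to use these ideas, together with the diagonal argument, to remove the tower and the theory of Grassmann bundles from the proof.
\end{enumerate}

\end{document}
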